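# Twistor spaces of all Joyce metrics: an explicit atlas and Kähler–Einstein anticanonical models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the twistor space of every Joyce metric on $n\mathbb{CP}^2$, biholomorphically, by gluing $2n+4$ copies of $\mathbb C^3$ by a single formula. We compute its anticanonical ring and decide exactly which pluri-half-anticanonical maps are bimeromorphic. We prove that the anticanonical model is always a K-polystable $\mathbb Q$-Fano threefold, isomorphic to the twistor space outside curves. In particular it carries a Kähler–Einstein metric.

## 1. Introduction

Put $k=n+2\ge 2$ and take indices in $\mathbb Z/2k$. A *Joyce datum* consists of

- vectors $v_j\in\mathbb Z^2$ going once around the origin, with $v_{j+k}=-v_j$ and $\det(v_j,v_{j+1})=1$;
- real numbers $\lambda_1<\dots<\lambda_k$, extended by $\lambda_{j+k}=\lambda_j$.

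Set $w_j=v_{j+1}-v_j$, and define integers $b_j$ by $v_{j-1}+v_{j+1}=b_jv_j$. For $\tau\in\mathbb C$ with $\rho=\operatorname{Im}\tau>0$ and $\theta\in\mathbb R^2/2\pi\mathbb Z^2$, put

$$
\Phi=\phi_1+i\phi_2=\frac12\sum_{j=1}^k\frac{\tau-\lambda_j}{|\tau-\lambda_j|}\,w_j,\qquad
g=\frac{|d\tau|^2}{\rho^2}+\frac{\det(\phi_1,d\theta)^2+\det(\phi_2,d\theta)^2}{\det(\phi_1,\phi_2)^2}. \tag{1}
$$

Joyce [J2] proved that $[g]$ extends to a self-dual conformal structure on $n\mathbb{CP}^2$, and asked for a simple construction of its twistor space. Fujiki [F] proved that every compact self-dual 4-manifold with an effective conformal $T^2$-action and nonzero Euler characteristic is one of Joyce's. It is determined by its conformal orbit disc together with the stabilizers along the boundary. We write $F=-\frac12K$ on a twistor space.

### Previous results

LeBrun [L] constructed the twistor spaces when some circle acts semi-freely. Honda [H1] treated the two remaining torus actions on $4\mathbb{CP}^2$. He found equations for the image of the anticanonical map and then applied explicit birational modifications.

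For general $n$, Honda [H2] gave projective *bimeromorphic* models, and pointed out that they do not yield biholomorphic ones. He also determined certain circle-invariant subsystems of $|dF|$ in [H3], and the full systems $|dF|$ for LeBrun's spaces in [H4].

Building on Joyce's quaternionic quotient [J1], Wright [W] realized every Joyce metric as a quaternionic quotient of $\mathbb{HP}^{n+1}$. He states as a corollary that the twistor space is a GIT quotient of an intersection of $n$ quadrics by a complex $n$-torus. For $n\ge2$ this cannot be a projective GIT quotient, because the twistor space is not Kähler [Hi]. So the open set to be divided is not the semistable set of an ample linearization.

### Results

Put $\ell_j(z)=z_0-\lambda_jz_1$, and define

$$
Y=\{(x,z)\in\mathbb C^{2k}\times\mathbb C^2:\ x_jx_{j+k}=\ell_j(z)\text{ for all }j\},
$$

$$
U_i=\{x_{i+1}x_{i+2}\cdots x_{i+k-1}\ne0\}\subset Y,\qquad U=\bigcup_{i\in\mathbb Z/2k}U_i .
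$$

Since $x$ determines $z$, we also regard $Y$ as a subset of $\mathbb C^{2k}$. The torus

$$T=\{t\in(\mathbb C^*)^{2k}: \kappa:=t_jt_{j+k}\text{ is independent of }j\}$$

acts on $Y$ by $x_j\mapsto t_jx_j$, $z\mapsto\kappa z$. Let $H$ be the kernel of

$$
\pi:T\to G=(\mathbb C^*)^2,\qquad \pi(t)=\kappa^{v_1}\prod_{j=1}^k t_j^{w_j}.
$$

Define $\sigma(x_j,x_{j+k})=(-\bar x_{j+k},\bar x_j)$ for $1\le j\le k$. Let $P$ be the set of unit vectors $x\in Y$ for which there is $r\in\mathbb R^2$ with

$$|x_j|^2-|x_{j+k}|^2=\ell_j(r)\qquad(1\le j\le k).$$

**Theorem 1.** *For every Joyce datum, $H$ acts freely on $U$, and $Z=U/H$ is a smooth complete algebraic threefold, biholomorphic to the twistor space of the Joyce metric. The real structure is induced by $\sigma$. The twistor lines are the curves $[a:b]\mapsto[ax+b\sigma x]$ with $x\in P$.*

*Each $V_i=U_i/H$ is a copy of $\mathbb C^3$, with coordinates $(p_i,q_i,u_i)$ satisfying*

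$$
(p_{i-1},q_{i-1},u_{i-1})=\Big(p_i^{\,b_i-1}\big(p_iq_i+(\lambda_i-\lambda_{i-1})u_i\big),\ \ p_i^{-1},\ \ p_i^{\,b_i-2}u_i\Big). \tag{2}
$$

*Any two charts are glued along the domain of definition of the corresponding composite of the maps (2).*

For $m\in\mathbb R^2$ define a norm, and for $m\in\mathbb Z^2$ a monomial, by

$$
\|m\|=\frac12\sum_{j=1}^k|\langle m,w_j\rangle|,\qquad W_m=\prod_{j\in\mathbb Z/2k}x_j^{\max(\langle m,w_j\rangle,0)} .
$$

The norm is integral on $\mathbb Z^2$, because $w_1+\dots+w_k=-2v_1$.

**Theorem 2.**

(a) *The ring $R=\bigoplus_{d\ge0}H^0(Z,dF)$ is the free $\mathbb C[z_0,z_1]$-module with basis $\{W_m\}_{m\in\mathbb Z^2}$, where $\deg z_0=\deg z_1=1$ and $\deg W_m=\|m\|$. Its multiplication is*

$$
W_mW_{m'}=W_{m+m'}\prod_{j=1}^k\ell_j^{\,(|\langle m,w_j\rangle|+|\langle m',w_j\rangle|-|\langle m+m',w_j\rangle|)/2}. \tag{3}
$$

*In particular $h^0(Z,dF)=\sum_{\|m\|\le d}(d+1-\|m\|)$.*

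(b) *For $d\ge1$, the map defined by $|dF|$ is bimeromorphic onto its image if two linearly independent lattice vectors have norm at most $d$. Otherwise its image has dimension at most two.*

(c) *For $n\ge2$, the least $d$ for which this map is bimeromorphic for some Joyce metric on $n\mathbb{CP}^2$ is $\lceil n/2\rceil$.*

Thus the anticanonical map, on which [H1] is based, is never bimeromorphic for a Joyce metric with $n\ge5$.

**Theorem 3.** *Let $X=\operatorname{Proj}R$, and let $C\subset Z$ and $C'\subset X$ be the loci $z_0=z_1=0$. They are curves, and $Z\setminus C\cong X\setminus C'$. The threefold $X$ has klt singularities, $-K_X$ is ample, and*

$$(-K_X)^3=16\operatorname{Area}\{m\in\mathbb R^2:\|m\|\le1\}.$$

*For every Joyce datum, $X$ is K-polystable. Hence $X$ has a weak Kähler–Einstein metric, which restricts to a smooth Kähler–Einstein metric of positive scalar curvature on $Z\setminus C$.*

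**What is new.** The quadrics, the torus and the real slice $P$ come from [J1, W], and §3 reproves the properties of $P$ that we need. To my knowledge, the explicit open set $U$, the atlas (2), and Theorems 2 and 3 are new beyond the special cases cited above. The algebraic methods are in the spirit of the theory of complexity-one torus actions [HS, IS]. Rules of the shape (3) are familiar from abelian Coulomb branches [BFN].

## 2. The algebraic quotient

### Charts

On cocharacters, $\pi$ is the restriction of the linear map

$$\pi:\mathbb R^{2k}\to\mathbb R^2,\qquad \pi(a)=\tfrac12\sum_{j\in\mathbb Z/2k}a_jw_j .$$

In particular $H$ contains the scalars. Let $e_j$ be the standard basis of $\mathbb R^{2k}$, and put $f_i=e_{i-k}+\dots+e_{i-1}$. This is a cocharacter of $T$, and $\pi(f_i)=v_i$.

The subtorus $T_i=\{t_{i+1}=\dots=t_{i+k-1}=1\}$ has cocharacter basis $f_i,f_{i+1}$. So $\pi:T_i\to G$ is an isomorphism, and $T=H\times T_i$. It follows that

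$$(t_{i+1},\dots,t_{i+k-1}):H\to(\mathbb C^*)^{k-1}$$

is an isomorphism. Hence $U_i\cong H\times V_i$, where $V_i$ is identified with the slice $x_{i+1}=\dots=x_{i+k-1}=1$.

On this slice put $(p_i,q_i,u_i)=(x_i,x_{i+k},z_1)$. The equations of $Y$ become

$$z_0=p_iq_i+\lambda_iu_i,\qquad x_{j+k}=\ell_j(z)\quad(i<j<i+k).$$

So $V_i\cong\mathbb C^3$. Thus $Z$ is a smooth irreducible threefold, not yet known to be separated, and $U\to Z$ is a principal $H$-bundle.

The vector $f_{i-1}+f_{i+1}-b_if_i$ is a cocharacter of $H$. It has weight $1$ on $x_i$ and $x_{i+k-1}$, and weight $0$ on $x_{i+1},\dots,x_{i+k-2}$. Its weights on $x_{i-1}$ and $z$ are $1-b_i$ and $2-b_i$. Evaluating it at $p_i^{-1}$ moves the slice $V_i$ to the slice $V_{i-1}$, which gives (2).

The group $G=T/H$ acts linearly on $V_i$. The weights of $p_i,q_i$ form a lattice basis, and the weight of $u_i$ is their sum. The function

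$$\zeta=z_0/z_1=\lambda_i+p_iq_i/u_i$$

is invariant, and $\mathbb C(Z)=\mathbb C(\zeta)(p_1,q_1)$. We write $\chi^m$ for the monomial in $p_1,q_1$ of weight $m$.

By (2), the form

$$
\omega=d\zeta\wedge\frac{dp_i}{p_i}\wedge\frac{dq_i}{q_i}=-\frac{du_i\wedge dp_i\wedge dq_i}{u_i^2} \tag{4}
$$

is independent of $i$. Hence $-K_Z=2F$, where $F$ is the line bundle associated with the character $\kappa|_H$.

### Separatedness

**Lemma 4.** *$Z$ is separated, hence Hausdorff.*

*Proof.* The set where all $x_j\ne0$ is open and dense in every chart. So every point of the closure of the diagonal in $Z\times Z$ is the limit of a holomorphic arc in the diagonal of that set.

It therefore suffices to consider holomorphic arcs $x(t),x'(t)$ in $U$, with no coordinate identically zero, such that $x'(t)=h(t)x(t)$ with $h(t)\in H$ for $t\ne0$. Let $\alpha,\alpha'\in\mathbb Z_{\ge0}^{2k}$ be their vectors of vanishing orders at $0$. Then $\pi(\alpha)=\pi(\alpha')$. We show that $\alpha=\alpha'$. Then $h$ extends to $t=0$ with $h(0)\in H$, and the two limits agree in $Z$.

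Let $c=\min(\operatorname{ord}z_0,\operatorname{ord}z_1)$. Since the $\lambda_j$ are distinct, there are an index $l$ and $\delta\ge0$ such that $\operatorname{ord}\ell_l(z)=c+\delta$, and $\operatorname{ord}\ell_j(z)=c$ for $j\not\equiv l \pmod k$. The same $l$ and $\delta$ work for $x'$, because $z'$ is proportional to $z$.

Let $f:\mathbb R^2\to\mathbb R^{2k}$ be linear on each cone $\langle v_j,v_{j+1}\rangle$, with $f(v_j)=f_j$. Then $\pi\circ f=\mathrm{id}$. Put $\gamma(\xi)=\det(v_l+v_{l+1},\xi)$. This function is positive on $v_{l+1},\dots,v_{l+k}$. We claim that

$$
\alpha=f(\xi)+\delta_+e_l+\delta_-e_{l+k} \tag{5}
$$

for some $\xi\in\mathbb R^2$ and $\delta_\pm\ge0$ satisfying

$$\delta_++\delta_-=\delta,\qquad \gamma(\xi)>0\Rightarrow\delta_-=0,\qquad \gamma(\xi)<0\Rightarrow\delta_+=0 .$$

Choose $i$ with $x(0)\in U_i$, so that $\alpha_j=0$ for $i<j<i+k$.

Suppose first that $i\not\equiv l\pmod k$. Take $\xi=\alpha_{i+k}v_i+\alpha_iv_{i+1}$. If $l<i<l+k$, then $\alpha=f(\xi)+\delta e_l$ and $\gamma(\xi)\ge0$. Otherwise $\alpha=f(\xi)+\delta e_{l+k}$ and $\gamma(\xi)\le0$.

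Suppose next that $i=l$; the case $i=l+k$ is symmetric. Now $\alpha_l+\alpha_{l+k}=c+\delta$. Let $\delta_+-\delta_-$ be the point of $[-\delta,\delta]$ nearest to $\alpha_l-\alpha_{l+k}$, and take

$$\xi=(\alpha_{l+k}-\delta_-)v_l+(\alpha_l-\delta_+)v_{l+1}.$$

The two coefficients have sum $c$ and differ by at most $c$, so they are nonnegative. Also $\gamma(\xi)=(\alpha_l-\alpha_{l+k})-(\delta_+-\delta_-)$. This proves the claim.

Since $\gamma(w_l)=2$, equation (5) gives

$$\pi(\alpha)=\xi+\tfrac12(\delta_+-\delta_-)w_l,\qquad \gamma(\pi(\alpha))=\gamma(\xi)+\delta_+-\delta_- .$$

So $\delta_+-\delta_-$ is the point of $[-\delta,\delta]$ nearest to $\gamma(\pi(\alpha))$. Therefore $\pi(\alpha)$, $l$ and $\delta$ determine $\delta_\pm$, then $\xi$, then $\alpha$. Hence $\alpha=\alpha'$. ∎

By separatedness, if the birational map $V_i\dashrightarrow V_{i'}$ is regular at a point, that point and its image coincide in $Z$. This proves the gluing statement of Theorem 1.

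## 3. The quotient is the twistor space

### Compactness

Put $\ell_j^*=\ell_j$ and $\ell^*_{j+k}=-\ell_j$ for $1\le j\le k$. These $2k$ real linear forms lie in strict cyclic order around the origin. On $P$ we have $|x_j|^2-|x_{j+k}|^2=\ell_j^*(r)$ for all $j$.

If $x\in Y$ has $z\neq0$, then at most one of $\ell_1(z),\dots,\ell_k(z)$ vanishes, so $x\in U$. If $x\in P$ has $z=0$, then $r\ne0$, and $x_j\ne0$ exactly when $\ell_j^*(r)>0$. This holds for at least $k-1$ consecutive indices. Hence $P$ is a compact subset of $U$.

Let
$$\mathfrak s=\{s\in\mathbb R^{2k}:s_{j+k}=-s_j,\ \pi(s)=0\},$$
a space of dimension $k-2$. The next lemma is the nondegeneracy condition of [J2] and [W].

**Lemma 5.** *Let $x\in P$ and $N_j=|x_j|^2+|x_{j+k}|^2$. If $s\in\mathfrak s$ and $r'\in\mathbb R^2$ satisfy $s_jN_j=\ell_j^*(r')$ for all $j$, then $s=0$.*

*Proof.* We have $N_j^2=Q(\ell_j^*)$, where $Q(\ell)=\ell(r)^2+4|\ell(z)|^2$ is a nonzero positive semidefinite quadratic form. We first show that some string $s_i,\dots,s_{i+k-1}$ is monotone.

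Suppose $Q$ is definite. The points $\ell_j^*/N_j$ lie in cyclic order on the ellipse $Q=1$. Evaluation at $r'$ is monotone on a half-open half of the ellipse, and that half contains $k$ consecutive points.

Suppose $Q(\ell)=\ell(e)^2$ with $e\ne0$. The indices with $\ell_j^*(e)>0$ are consecutive, and the corresponding points $\ell_j^*/N_j$ lie in order on a line. If there are $k$ of them, we are done. Otherwise they are $i+1,\dots,i+k-1$, and $\ell_i(e)=0$. Then $N_i=0$, so $\ell_i(r')=0$ and $r'\in\mathbb Re$. Thus $s_{i+1}=\dots=s_{i+k-1}$, and the string is again monotone.

Put $d_j=s_j-s_{j-1}$. After changing the sign of $s$ if necessary, $d_{i+1},\dots,d_{i+k-1}\ge0$. Since $d_{i+k}=-d_i$, there is a set $J$ of $k$ consecutive indices on which $d_j\ge0$. Summation by parts gives

$$0=\pi(s)=-\sum_{j\in J}d_jv_j .$$

The vectors $v_j$, $j\in J$, lie in an open half-plane, so all $d_j$ vanish. Then $s$ is constant, and $s_{j+k}=-s_j$ forces $s=0$. ∎

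Write $H=H_c\times H_+$, where $H_c$ is compact and $H_+=\mathbb R_{>0}\cdot\exp\mathfrak s$.

**Proposition 6.** *$P$ is a manifold, and $P/H_c\to Z$ is a diffeomorphism. In particular $Z$ is compact.*

*Proof.* Let $\Pi=\{(\ell_j(r))_{j=1}^k: r\in\mathbb R^2\}\subset\mathbb R^k$. Then $P$ is the fibre over $(1,0)$ of the map

$$U\to\mathbb R\times\mathbb R^k/\Pi,\qquad x\mapsto\Big(\sum_j|x_j|^2,\ (|x_j|^2-|x_{j+k}|^2)_{j=1}^k\Big).$$

At $x\in P$, its derivative along scaling is $(2,0)$. Along $s\in\mathfrak s$, the second component of the derivative is $(2s_jN_j)_j$ modulo $\Pi$. By Lemma 5, the derivative along the $H_+$-orbit is an isomorphism.

So $P$ is a manifold, and $P/H_c\to Z$ is a local diffeomorphism. The source is compact, and the target is connected and Hausdorff. It remains to show that one fibre is a single point.

A point of $P$ lies over the origin of $V_i$ exactly when its nonzero coordinates are $x_{i+1},\dots,x_{i+k-1}$. The conditions $\ell_i(r)=0$ and $\sum_{i<j<i+k}\ell_j^*(r)=1$ have a unique solution $r$. It gives $|x_j|^2=\ell^*_j(r)>0$ for these $j$. Finally, $H_c$ acts transitively on their phases. ∎

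### Twistor lines

The antilinear map $\sigma$ preserves $U$ and has square $-1\in H$. It normalizes $H$, because the shift $j\mapsto j+k$ changes the sign of $\pi$. So it induces an antiholomorphic involution of $Z$.

The group $Sp(1)=\{a+b\sigma:|a|^2+|b|^2=1\}$ acts on the Hopf vectors

$$\mu_j=(|x_j|^2-|x_{j+k}|^2,\ 2x_jx_{j+k})\in\mathbb R\times\mathbb C\qquad(1\le j\le k)$$

by one common rotation. Apart from the normalization $|x|=1$, the equations of $P$ say that $\mu_j=\mathbf a-\lambda_j\mathbf b$ for some $\mathbf a,\mathbf b\in\mathbb R^3$. Hence $Sp(1)$ preserves $P$.

The group $\Gamma=H_c\cap\{\kappa=1\}$ commutes with $Sp(1)$, and $H_c=U(1)\cdot\Gamma$. Every element of $Sp(1)\cdot\Gamma$ is conjugate under $Sp(1)$ to an element of $H_c$, and $H_c$ acts freely on $P$. So $Sp(1)\cdot\Gamma$ acts freely on $P$.

Thus $M=P/(Sp(1)\cdot\Gamma)$ is a compact 4-manifold. By Proposition 6, $Z\to M$ is a smooth $S^2$-bundle. Its fibres are the holomorphic curves $[a:b]\mapsto[ax+b\sigma x]$, and $\sigma$ acts on each antipodally.

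The bundle $F$ has degree $2$ on a fibre, since $\kappa$ is the square on scalars. So the normal bundle $\mathcal N$ of the fibre has degree $2$. Moving the fibre gives a real 4-dimensional space of holomorphic sections of $\mathcal N$, on which evaluation at any point is an $\mathbb R$-linear isomorphism. Hence $\mathcal N$ is globally generated, and equals $\mathcal O(1)^{\oplus2}$ or $\mathcal O\oplus\mathcal O(2)$. In the second case, some nonzero section in our space would have zero $\mathcal O$-component and would vanish somewhere, which is impossible. So $\mathcal N=\mathcal O(1)^{\oplus 2}$.

By the inverse twistor construction ([AHS]; [B, Ch. 13]), $Z$ is the twistor space of a self-dual conformal structure on $M$. A complexified tangent vector of $M$ is null exactly when its normal section has a zero.

### Identification of the metric

The torus $T^k=\{t\in T: t_j=e^{i\theta_j},\ \kappa=1\}$ acts conformally on $M$. It acts through $T^k/\Gamma$, which is identified with $\mathbb R^2/2\pi\mathbb Z^2$ by $\theta=\sum_{j=1}^k\theta_jw_j$.

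The orbit space is the set of nonzero pairs $(\mathbf a,\mathbf b)$ modulo rotations and scaling. This is the closed disc $\{\operatorname{Im}\tau\ge0\}\cup\{\infty\}$, where $\tau$ is represented by $r=0$, $z=(\tau,1)$. For $\operatorname{Im}\tau>0$, the stabilizer of $(\mathbf a,\mathbf b)$ in $Sp(1)$ is $\{\pm1\}\subset\Gamma$. So the 2-torus acts freely there, and $(\tau,\theta)$ are coordinates.

With $a_j=\sqrt{\tau-\lambda_j}$, the twistor line over $(\tau,\theta)$ has an affine parameter $s$ in which

$$
x_j=e^{i\theta_j}(a_j-s\bar a_j),\qquad x_{j+k}=e^{-i\theta_j}(a_j+s\bar a_j),\qquad \zeta=\frac{\tau-s^2\bar\tau}{1-s^2}.
$$

The function $\Lambda=\frac12\sum_{j=1}^k w_j\log(x_j/x_{j+k})$ has the property that $\langle m,\Lambda\rangle-\log\chi^m$ depends only on $\zeta$. So $(\zeta,\Lambda)$ are local holomorphic coordinates near a general point of the line. Put $\beta_j=s\bar a_j/a_j$. Then

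$$
\Lambda=i\theta+\frac12\sum_{j=1}^kw_j\log\frac{1-\beta_j}{1+\beta_j},\qquad
\beta_j^2=\frac{(\zeta-\tau)(\bar\tau-\lambda_j)}{(\zeta-\bar\tau)(\tau-\lambda_j)}=1-\frac{2i\rho\,(\zeta-\lambda_j)}{(\zeta-\bar\tau)(\tau-\lambda_j)} .
$$

Differentiating at fixed $\zeta$ gives

$$
\frac{d\beta_j}{1-\beta_j^2}=\frac1{4i\rho}\Big(s\frac{a_j}{\bar a_j}\,d\bar\tau-\frac{\bar a_j}{s\,a_j}\,d\tau\Big),\qquad
d\Lambda=i\,d\theta+\frac{s^{-1}\bar\Phi\,d\tau-s\,\Phi\,d\bar\tau}{2i\rho}.
$$

The vectors $\Phi,\bar\Phi$ are linearly independent. Indeed, if $\operatorname{Re}(c\Phi)=0$, then Lemma 5 applies to $s_j=\operatorname{Re}(c(\tau-\lambda_j))/|\tau-\lambda_j|$ and gives $c=0$.

Write $d\theta=\eta\Phi+\bar\eta\bar\Phi$ for a complex 1-form $\eta$. A normal section vanishes at $s$ exactly when

$$2\rho\eta=-s\,d\bar\tau,\qquad 2\rho\bar\eta=s^{-1}d\tau .$$

Eliminating $s$ shows that the conformal structure is $|d\tau|^2/\rho^2+4|\eta|^2$. This is (1).

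It remains to identify the compactification. The $G$-fixed points of $Z$ are the $2k$ origins of the charts. So $M$ has Euler characteristic $k$, and Fujiki's theorem shows that $M$ is a Joyce manifold with $k$ fixed points. We have just computed the conformal structure of its orbit disc.

A point on the boundary arc from $\lambda_{j-1}$ to $\lambda_j$ has a representative with $z=0$ whose nonzero coordinates are $x_{j-k},\dots,x_{j-1}$. This representative is fixed by the cocharacter $f_{j+k}$, and $\pi(f_{j+k})=-v_j$. So the stabilizer along that arc is the circle generated by $v_j$. Hence $M$ has the given Joyce datum. This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

**(a)** Every fibre of $z:Y\to\mathbb C^2$ is a product of $k$ affine conics. So $Y$ is a complete intersection of dimension $k+2$, and $\{z=0\}$ has codimension two in it. The complement of $\{z=0\}$ lies in the smooth irreducible set $U$. By Serre's criterion $Y$ is normal and irreducible, and $\mathcal O(U)=\mathbb C[Y]$.

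Since $Z$ is complete, holomorphic sections of $dF$ are algebraic. Hence $H^0(Z,dF)$ is the $\kappa^d$-eigenspace of $H$ in $\mathbb C[Y]$.

Write $c^\pm=\max(\pm c,0)$. The ring $\mathbb C[Y]$ is free over $\mathbb C[z_0,z_1]$ with basis

$$\prod_{j=1}^kx_j^{c_j^+}x_{j+k}^{c_j^-},\qquad c\in\mathbb Z^k .$$

Such a monomial, multiplied by a form of degree $e$ in $z$, has $T$-weight $\kappa^{e+\sum c_j^-}\prod_{j=1}^k t_j^{c_j}$. This weight restricts to $\kappa^d$ on $H$ exactly when it equals $\kappa^d\cdot(m\circ\pi)$ for some character $m\in\mathbb Z^2$ of $G$. That means

$$c_j=\langle m,w_j\rangle,\qquad e=d+\langle m,v_1\rangle-\sum_{j=1}^k c_j^-=d-\|m\| .$$

This gives the stated basis. Formula (3) follows from $x_jx_{j+k}=\ell_j$.

**(b)** The function $W_m/z_1^{\|m\|}$ has $G$-weight $m$, so it lies in $\mathbb C(\zeta)^*\chi^m$. Therefore ratios of sections of $dF$ generate the field

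$$\mathbb C(\zeta)\big(\chi^m:\|m\|\le d\big).$$

If these $m$ span at most a line, this field has transcendence degree at most two. Otherwise choose independent $m,m'$ among them with $|\det(m,m')|$ minimal. By convexity, the triangle $0,m,m'$ contains no other lattice point. So $m,m'$ form a basis of $\mathbb Z^2$, and the field is $\mathbb C(Z)$.

**(c)** We prove that

$$\|m\|+\|m'\|\ge n\quad\text{for all linearly independent }m,m'\in\mathbb Z^2. \tag{6}$$

If $k\ge3$, then every $b_j=\det(v_{j-1},v_{j+1})$ is positive. A $v_j$ of maximal Euclidean length has $b_j<2$, so $v_j=v_{j-1}+v_{j+1}$, and the pair $\pm v_j$ can be deleted. Hence, in a suitable lattice basis, our fan arises from the four quadrants by $n$ steps. Each step subdivides a pair of cones $\pm\langle a,b\rangle$ by inserting $\pm(a+b)$.

For the four quadrants the norm is $|m|_\infty$. A step increases $\|m\|$ by

$$\tfrac12\big(|\langle m,a\rangle|+|\langle m,b\rangle|-|\langle m,a-b\rangle|\big).$$

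Let $y,y'$ be the rotations of $m,m'$ through a right angle. The increment is a nonnegative integer, and it vanishes only if $\langle a,b\rangle$ contains $y$ or $-y$. Call a step *idle* if it increases neither $\|m\|$ nor $\|m'\|$. If there are $N$ idle steps, then

$$\|m\|+\|m'\|\ge|y|_\infty+|y'|_\infty+n-N .$$

So it suffices to show $N\le|y|_\infty+|y'|_\infty$, and we may assume $N\ge1$.

If $y$ and $y'$ both lie on coordinate axes, only whole quadrants can give idle steps, and $N\le2$.

Otherwise, after choosing signs, all idle cones lie in one quadrant and contain $y$ and $y'$. We may take it to be the positive quadrant. These cones form a strictly decreasing chain. So the last one, $\langle a,b\rangle$, has depth at least $N$, where the quadrant has depth one and each subdivision adds one.

A cone $\langle a,b\rangle$ of depth $D$ has $|a+b|_\infty\ge D$. This is clear for $D\le2$. From depth two on, one fixed coordinate is positive on both generators, so that coordinate of $a+b$ increases at each subdivision.

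Finally, $y$ and $y'$ are independent nonnegative integer combinations of $a$ and $b$. Hence $y+y'-(a+b)$ lies in the positive quadrant, and

$$N\le|a+b|_\infty\le|y|_\infty+|y'|_\infty .$$

This proves (6). By (b), a bimeromorphic map requires $d\ge n/2$.

For sharpness, write $n=p+q$ with $p,q\ge1$, and take $v_1,\dots,v_k$ to be

$$(1,0),\ (p,1),(p-1,1),\dots,(0,1),\ (-1,q),(-1,q-1),\dots,(-1,1).$$

Then $\|(1,0)\|=p$ and $\|(0,1)\|=q$. Choose $p=\lceil n/2\rceil$ and apply (b). ∎

**Example (Honda's Type II).** Take $v_1,\dots,v_6$ to be

$$(1,0),\ (1,1),\ (0,1),\ (-1,2),\ (-1,1),\ (-2,1).$$

Then $\|m\|=|m_1|+|m_2|+|m_1-m_2|$. Let $A_1,A_2,A_3$ be the $W_m$ for $m=(1,0),(0,1),(-1,-1)$, and let $B_1,B_2,B_3$ be those for the opposite vectors. These six vectors are all the nonzero lattice vectors of norm at most $2$, so $h^0(-K_Z)=3+6=9$. With $Q_a=\ell_a\ell_{a+3}$, formula (3) reads

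$$A_aB_a=Q_bQ_c,\qquad A_aA_b=Q_cB_c,\qquad B_aB_b=Q_cA_c\qquad(\{a,b,c\}=\{1,2,3\}).$$

Up to the signs of the coordinates, these are the nine equations of [H1, Part II].

## 5. Proof of Theorem 3

### The model

The lines $\langle m,w_j\rangle=0$ cut the plane into finitely many closed chambers. On each chamber $W_mW_{m'}=W_{m+m'}$, so $R$ is finitely generated by Gordan's lemma. It is normal, being the ring of invariants of $\ker(\kappa|_H)$ in $\mathbb C[Y]$.

The quotient $R/(z_0,z_1)$ has basis $\{W_m\}$, so it has Krull dimension two, and $C'$ is a curve. In $V_i$ the set $C$ is $\{u_i=p_iq_i=0\}$, so $C$ is a curve too.

Let $l$ be a nonzero linear form in $z$. The affine open set $Y_l=\{l\ne0\}$ lies in $U$, so $H$ acts freely on it and all orbits are closed. Therefore

$$Y_l/H=\operatorname{Spec}\mathbb C[Y_l]^H=\operatorname{Spec}R[l^{-1}]_0 .$$

These identifications give $Z\setminus C\cong X\setminus C'$.

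For sufficiently divisible $d$, the sheaf $\mathcal O_X(d)$ is an ample line bundle extending $dF$, and its space of sections is $R_d$. Since $C'$ has codimension two, $-K_X=2F$ is an ample $\mathbb Q$-Cartier divisor. With $\mathsf B=\{\|m\|\le1\}$, Theorem 2(a) gives

$$(-K_X)^3=48\lim_{d\to\infty}\frac{\dim R_d}{d^3}=48\int_{\mathsf B}(1-\|m\|)\,dm=16\operatorname{Area}(\mathsf B).$$

### Log discrepancies

Let $E$ be a $G$-invariant prime divisor over $X$. The restriction of $\operatorname{ord}_E$ to $\mathbb C(\zeta)$ is $\delta\operatorname{ord}_o$ for some $o\in\mathbb P^1$ and some integer $\delta\ge0$. If $\delta=0$, choose $o$ arbitrarily. By invariance, the filtration defined by $E$ is compatible with the weight decomposition. So for some $\xi\in\mathbb Z^2$,

$$
\operatorname{ord}_E\Big(\sum_m h_m(\zeta)\chi^m\Big)=\min_{h_m\ne0}\big(\delta\operatorname{ord}_oh_m+\langle m,\xi\rangle\big). \tag{7}
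$$

Choose nonzero linear forms $l_o$ and $l$ in $z$, with $l_o$ vanishing at $o$ and $l$ not vanishing there. Put $t=l_o/l$. By (7), $E$ is a toric divisor for the coordinates $(t,p_1,q_1)$.

By (4), the form $(z_1/l)^2\omega$ has divisor $-2\operatorname{div}(l)$ on $X$. It is a constant multiple of

$$t\cdot\frac{dt}{t}\wedge\frac{dp_1}{p_1}\wedge\frac{dq_1}{q_1},$$

so it has order $\delta-1$ along $E$. The log discrepancy of $E$ is therefore

$$A_X(E)=\delta+2c,\qquad c:=\operatorname{ord}_E(\operatorname{div}l). \tag{8}$$

Take a $G$-equivariant log resolution of $X$ that is an isomorphism over the smooth locus. Its exceptional divisors are $G$-invariant, and their centres lie in $C'\subset\{l=0\}$. So $c>0$ for each of them, and $X$ is klt.

### The stability criterion

We use the following known results for a klt Fano variety $X$ with an action of a torus $G$.

1. For a prime divisor $E$ over $X$, put $\beta(E)=A_X(E)-S(E)$. Here $S(E)$ is the limit, over sufficiently divisible $e$, of $1/e$ times the average order along $E$ of a basis of $H^0(-eK_X)$ compatible with the filtration by $\operatorname{ord}_E$ [BJ].
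2. K-polystability can be tested on $G$-equivariant special test configurations [LWX, Theorem 1.4]. A nontrivial such configuration is determined by a positive multiple of $\operatorname{ord}_E$ for a $G$-invariant $E$, and its Futaki invariant is a positive multiple of $\beta(E)$ [Fj, Li]. Weight valuations of one-parameter subgroups of $G$ give product configurations.
3. A K-polystable klt Fano variety has a weak Kähler–Einstein metric [LXZ]. Such a metric is smooth on the smooth locus.

If $n=0$, then $X=\mathbb P^3$ and we are done. Assume $n\ge1$. The valuations (7) with $\delta=0$ are weight valuations. So it suffices to prove that $\beta(E)=0$ when $\delta=0$, and $\beta(E)>0$ when $\delta>0$.

### Computation of $\beta$

Let $\mathbb E$ denote the mean for the probability measure on $\mathsf B$ proportional to $(1-\|m\|)\,dm$. The variable $r=\|m\|$ has density proportional to $r(1-r)$ on $[0,1]$, so $\mathbb E\|m\|=\frac12$. Define a norm on $\mathbb R^2$ by $\nu(w)=\mathbb E|\langle m,w\rangle|$. Then

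$$\sum_{j=1}^k\nu(w_j)=2\,\mathbb E\|m\|=1. \tag{9}$$

Put $w=w_j$ if $o=\lambda_j$, and $w=0$ if $o$ is none of the $\lambda_j$. By Theorem 2(a) and (7), the sections

$$W_m\,l_o^{\,a}\,l^{\,d-\|m\|-a},\qquad \|m\|\le d,\quad 0\le a\le d-\|m\|,$$

form a basis of $R_d$ compatible with $\operatorname{ord}_E$. Their orders are

$$dc+\operatorname{ord}_E\big(W_m/l^{\|m\|}\big)+a\delta .$$

By (3), $W_mW_{-m}=\prod_{j=1}^k\ell_j^{|\langle m,w_j\rangle|}$. So the average of the middle term over $\pm m$ is $\frac\delta2|\langle m,w\rangle|$. For fixed $m$, the average of $a$ is $\frac12(d-\|m\|)$. Taking $d=2e\to\infty$ gives

$$S(E)=2c+\delta\big(\nu(w)+\mathbb E(1-\|m\|)\big)=2c+\delta\big(\nu(w)+\tfrac12\big).$$

Together with (8), this yields

$$\beta(E)=\delta\big(\tfrac12-\nu(w)\big). \tag{10}$$

It remains to show that $\nu(w_j)<\frac12$ for every $j$.

Put $a=v_{j+1}$ and $b=-v_j=v_{j+k}$, so that $w_j=a+b$. The vectors $v_{j+1},\dots,v_{j+k}$ subdivide the unimodular cone $\langle a,b\rangle$ into unimodular cones. The subdivision is nontrivial because $k\ge3$.

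The vector $a+b$ is a nonnegative integer combination of the two generators of one of these smaller cones. Each generator is a nonzero nonnegative integer combination of $a$ and $b$, and the two generators are not $a$ and $b$ themselves. So $a+b$ is one of the generators. That is, $a+b=v_h$ for some $h$ with $j+1<h<j+k$. Consequently

$$w_{j+1}+\dots+w_{h-1}=b,\qquad w_h+\dots+w_{j+k-1}=-a .$$

By (9) and the triangle inequality,

$$1-\nu(w_j)=\sum_{i=j+1}^{j+k-1}\nu(w_i)\ \ge\ \nu(a)+\nu(b)\ >\ \nu(a+b)=\nu(w_j).$$

The last inequality is strict because $\langle m,a\rangle$ and $\langle m,b\rangle$ have opposite signs on a set of positive measure. Hence $\nu(w_j)<\frac12$. By (10), $X$ is K-polystable, and so it has a weak Kähler–Einstein metric. ∎
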